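\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate]{label=\textit{\roman*.)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CG}{\mathsf{C}\Gamma^\infty}
\newcommand{\Proj}{\mathsf{Proj}}
\newcommand{\CVect}{\mathsf{CVect}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
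\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Constraint Serre--Swan Theorem for Singular Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a constraint Serre--Swan theorem for an arbitrary closed subset of a manifold, equipped with an arbitrary equivalence relation. The finitely generated projective modules correspond to the constraint vector bundles that are spanned by invariant sections, and we give optimal bounds for the size of a dual basis. For reduction by a proper Lie groupoid every smooth bundle is spanned. We then ask whether the theorem for all bundles forces a distribution with holonomy-free Bott connection to be simple. It does if the fundamental group is finitely generated or one leaf is closed. An arithmetic foliation with dense leaves shows that in general it does not.
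\end{abstract}

\tableofcontents

\section{Introduction}

To reduce a manifold $M$, one restricts to a constraint set $C\subseteq M$ and then identifies equivalent points of $C$. In coisotropic reduction, $C$ is a coisotropic submanifold of a Poisson manifold and the equivalence classes are the leaves of its characteristic distribution $D$. Both steps are recorded by the three algebras
\begin{equation}\label{eq:functions}
\begin{split}
\A_\T&=C^\infty(M),\\
\A_\N&=\{f\in C^\infty(M)\mid f|_C\text{ is constant on equivalence classes}\},\\
\A_0&=\{f\in C^\infty(M)\mid f|_C=0\},
\end{split}
\end{equation}
and $\A_\N/\A_0$ serves as the algebra of functions on the reduced space.

Dippell and Kern \cite{DK}, see also \cite{Dip}, describe the projective modules over this triple geometrically. They assume that $C$ is a closed submanifold and that $D$ is \emph{simple}, meaning that its leaves are the fibres of a submersion onto a manifold. Their constraint Serre--Swan theorem identifies the finitely generated projective strong constraint modules with constraint vector bundles. These are vector bundles on $M$ with two nested subbundles over $C$ and a holonomy-free $D$-connection on the quotient of the two. An earlier theorem, for a different class of modules and again for simple $D$, is due to Dippell, Menke and Waldmann \cite{DMW}. They note that the passage from modules to bundles needs no assumption on $D$. They ask for which non-simple distributions the equivalence survives, and what happens when a discrete group acts on $C$.

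These hypotheses exclude standard examples. The zero level of a momentum map is singular in general \cite{SL}, and even a locally free circle action need not give a simple distribution. Yet the hypotheses cannot just be deleted. Let $D$ be spanned by a constant vector field $X$ of irrational slope on the two-torus. All leaves are lines, so $\nabla_X=X+1$ is a holonomy-free connection on the trivial line bundle. It has no non-zero flat section, since such a section would be unbounded.

In this article we remove all assumptions on the closed set $C$ and on the equivalence relation, working with the modules of \cite{DK}. The results are as follows.
\begin{enumerate}
\item The finitely generated projective modules correspond exactly to the constraint vector bundles whose invariant sections span every fibre (Theorem~\ref{thm:SerreSwan}). No finiteness or compactness is assumed. We also bound the size of a dual basis, and the bounds are optimal.
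\item If the equivalence classes are orbits of a proper Lie groupoid, every smooth constraint vector bundle is spanned (Theorem~\ref{thm:proper}). This contains the theorem of \cite{DK}, and it covers singular symplectic reduction, orbifold leaf spaces and proper actions of discrete groups.
\item Suppose that the Bott connection of $D$ is holonomy-free, which is the condition for the tangent bundle to be a constraint vector bundle. If $\pi_1(C)$ is finitely generated or one leaf is closed, then the Serre--Swan theorem holds for all bundles if and only if $D$ is simple (Theorem~\ref{thm:converse}).
\item Without such a condition this converse is false. There is a foliation with dense leaves and holonomy-free Bott connection for which the theorem holds for all bundles (Theorem~\ref{thm:dense}). It comes from the fact, proved in Theorem~\ref{thm:SU3}, that every vector bundle on $SU(3)$ which is equivariant under the rational points is equivariantly trivial.
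\end{enumerate}
We do not classify the exceptional foliations of the last kind.

Several of the methods have a history. Counting generators by general position is classical, as is averaging over a proper groupoid \cite{Cra}. For complete Riemannian foliations, projective modules of basic sections appear in \cite{LLSS}. Our description of leaf closures is modelled on Molino's theory \cite{Mol}, but completeness is not assumed. It is replaced by an open mapping argument, of the kind used to study the global solvability of differential operators, cf.\ \cite{DH}. Proving subexponential growth and then applying strong property~(T) is the strategy of Brown, Fisher and Hurtado \cite{BFH}, and commuting groups are used to control cocycles in \cite{FM}. Rigidity of \emph{measurable} cocycles over translation actions, with countable targets, is studied in \cite{Ioa,DV}.

The article is organized as follows. Section~\ref{sec:algebra} recalls projective constraint modules. Section~\ref{sec:geometry} introduces constraint spaces and proves the general Serre--Swan theorem. Section~\ref{sec:applications} treats proper groupoids, the converse and the arithmetic example. Appendix~\ref{sec:appendix} states the results on arithmetic groups that the example uses.

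\paragraph{Remark on notation and convention}
Manifolds are smooth, Hausdorff and second countable, and submanifolds are embedded. Vector bundles and algebras are real. Distributions are regular and involutive. All constraint algebras and modules are embedded and strong in the terminology of \cite{DK}, and we omit these adjectives.

\section{Algebraic Preliminaries}\label{sec:algebra}

The definitions of this section are those of \cite{DK}.

\subsection{Constraint Algebras and their Modules}

\begin{definition}[Constraint algebras and modules]\
\begin{enumerate}
\item A \emph{constraint algebra} $\A$ consists of a commutative unital algebra $\A_\T$, a unital subalgebra $\A_\N$, and an ideal $\A_0$ of $\A_\T$ contained in $\A_\N$.
\item A \emph{constraint module} $\E$ consists of an $\A_\T$-module $\E_\T$, an $\A_\N$-submodule $\E_\N$, and an $\A_\T$-submodule $\E_0$ with $\E_\T\A_0\subseteq\E_0\subseteq\E_\N$. Morphisms are $\A_\T$-linear maps preserving both submodules.
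\item The \emph{reductions} are $\A_\red=\A_\N/\A_0$ and $\E_\red=\E_\N/\E_0$.
\end{enumerate}
\end{definition}

A \emph{type} is a triple $n=(a,b,c)$ of non-negative integers. It splits $\{1,\dots,a+b+c\}$ into consecutive blocks $I_0,I_\red,I_\T$ of sizes $a,b,c$. The free module $\A^n$ has the components
\[
\A^n_\T=\A_\T^{a+b+c},\qquad
\A^n_\N=\A_\T^a\oplus\A_\N^b\oplus\A_0^c,\qquad
\A^n_0=\A_\T^a\oplus\A_0^b\oplus\A_0^c .
\]

\subsection{Projective Modules}

\begin{definition}[Projective modules]
A \emph{dual basis of type $n$} of $\E$ consists of elements $e_i\in\E_\T$ and $e^i\in\operatorname{Hom}_{\A_\T}(\E_\T,\A_\T)$ with $x=\sum_ie_ie^i(x)$ for all $x\in\E_\T$, such that
\begin{enumerate}
\item $e_i\in\E_0$ for $i\in I_0$,
\item $e_i\in\E_\N$, $e^i(\E_\N)\subseteq\A_\N$ and $e^i(\E_0)\subseteq\A_0$ for $i\in I_\red$,
\item $e^i(\E_\N)\subseteq\A_0$ for $i\in I_\T$.
\end{enumerate}
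A module with a dual basis is called \emph{finitely generated projective}. These modules form the category $\Proj(\A)$.
\end{definition}

Put $\Phi(f)=\sum_ie_if_i$ and $\Psi(x)=(e^i(x))_i$. The three conditions say precisely that $\Phi$ and $\Psi$ are morphisms. Thus a dual basis of type $n$ is the same as a pair of morphisms
\begin{equation}\label{eq:retract}
\Phi\colon\A^n\to\E,\qquad\Psi\colon\E\to\A^n,\qquad\Phi\Psi=\mathrm{id}.
\end{equation}
In this case $\Psi$ identifies $\E$ with $(e\A^n_\T,e\A^n_\N,e\A^n_0)$, where $e=\Psi\Phi$ is idempotent.

\section{Constraint Geometry}\label{sec:geometry}

We first extend the geometric notions of \cite{DK} to singular data, replacing the partial connection by its parallel transport. We then determine which bundles correspond to projective modules.

\subsection{Constraint Spaces}

\begin{definition}[Constraint space]
A \emph{constraint space} $\M=(M,C,\sim)$ consists of a connected manifold $M$, a non-empty closed subset $C\subseteq M$ and an equivalence relation $\sim$ on $C$. Its constraint algebra $\A$ is given by \eqref{eq:functions}.
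\end{definition}

For $Z\subseteq M$ let $\dim Z$ be the least $d$ such that countably many submanifolds of dimension at most $d$ cover $Z$. We set
\[
d_M=\dim M,\qquad d_C=\dim C,\qquad
d_\red=\min\{\dim Z\mid Z\subseteq C\text{ meets every class}\}.
\]
If $C$ is a submanifold and the classes are the leaves of a distribution $D$, then $d_\red$ is at most the codimension of $D$ in $TC$.

\subsection{Constraint Vector Bundles}

\begin{definition}[Constraint vector bundle]\label{def:bundle}
A \emph{constraint vector bundle} $E=(E_\T,E_\N,E_0,P)$ over $\M$ consists of the following data.
\begin{enumerate}
\item A vector bundle $E_\T\to M$.
\item Subspaces $E_0|_p\subseteq E_\N|_p\subseteq E_\T|_p$ for $p\in C$. Near each point of $C$ there must be an \emph{adapted frame}, that is, a smooth local frame of $E_\T$ of which two initial segments span $E_0$ and $E_\N$ at the points of $C$. We write $\bar E=E_\N/E_0$.
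\item Linear isomorphisms $P_{q,p}\colon\bar E_p\to\bar E_q$ for $p\sim q$, with $P_{r,q}P_{q,p}=P_{r,p}$.
\end{enumerate}
A morphism is a smooth bundle map $\phi\colon E_\T\to F_\T$ over $\mathrm{id}_M$ which preserves the two subbundles and whose induced map $\bar\phi\colon\bar E\to\bar F$ commutes with $P$.
\end{definition}

No regularity is imposed on $P$. The ranks of bundles over $C$ are locally constant, and $\rank$ denotes their maximum. A section of $\bar E$ is \emph{smooth} if its components in adapted frames are locally restrictions of smooth functions on $M$. Since $C$ is closed, a partition of unity shows that every smooth section of $\bar E$ is the class $\bar s$ of some $s\in\Gamma^\infty(E_\T)$ with values in $E_\N$ on $C$.

\begin{definition}[Sections and spanned bundles]
The constraint module of sections of $E$ is
\begin{align*}
\CG(E)_\T&=\Gamma^\infty(E_\T),\\
\CG(E)_\N&=\{s\mid s(C)\subseteq E_\N\text{ and }P_{q,p}\bar s(p)=\bar s(q)\text{ whenever }p\sim q\},\\
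\CG(E)_0&=\{s\mid s(C)\subseteq E_0\}.
\end{align*}
We call $E$ \emph{spanned} if for every $p\in C$ each vector in $\bar E_p$ equals $\bar s(p)$ for some $s\in\CG(E)_\N$.
\end{definition}

By cutting off adapted frames we see that $\CG(E)_0$ always spans $E_0$ over $C$ and $E_\T$ over $M\setminus C$. If $E$ is spanned, then $\CG(E)_\N$ therefore spans $E_\N$.

\begin{example}\label{ex:bundles}\
\begin{enumerate}
\item The trivial bundle $\M\times\R^n=(M\times\R^{a+b+c},C\times\R^{a+b},C\times\R^a,\mathrm{id})$ is spanned, and its module of sections is $\A^n$.
\item Let $C$ be a closed submanifold and let the classes be the leaves of a distribution $D$, not necessarily simple. A $D$-connection on $\bar E$ is \emph{holonomy-free} if parallel transport around every loop in a leaf is the identity. Its parallel transport then defines $P$, and $P$ determines the connection. These bundles form a full subcategory $\CVect(M,C,D)$. For simple $D$ this is the category of \cite{DK}, with the same section functor.
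\end{enumerate}
\end{example}

\subsection{Sections of Constraint Vector Bundles}

\begin{lemma}\label{lem:faithful}
If $E$ is spanned and $F$ is arbitrary, then every morphism $\CG(E)\to\CG(F)$ is induced by a unique morphism $E\to F$.
\end{lemma}

\begin{proof}
Being $C^\infty(M)$-linear, the morphism comes from a unique bundle map $\phi\colon E_\T\to F_\T$. Every vector of $E_0$ or $E_\N$ is a value of a section in the corresponding component, so $\phi$ preserves the subbundles. For $s\in\CG(E)_\N$ we have $\phi s\in\CG(F)_\N$, and hence
\[
\bar\phi P_{q,p}\bar s(p)=\bar\phi\bar s(q)=P_{q,p}\bar\phi\bar s(p).
\]
The vectors $\bar s(p)$ exhaust $\bar E_p$.
\end{proof}

\begin{lemma}\label{lem:image}
Every $\E\in\Proj(\A)$ is isomorphic to $\CG(E)$ for a spanned bundle $E$. Moreover, $\bar E$ can be realized as a subbundle of $C\times\R^b$ whose fibres are constant on each class, with $P$ the identity.
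\end{lemma}

\begin{proof}
Let $e=\Psi\Phi$ be as in \eqref{eq:retract}. By Lemma~\ref{lem:faithful} it is an endomorphism of $\M\times\R^n$. So $e$ is a smooth idempotent matrix which is block upper triangular on $C$, and its middle block $\bar e$ is constant on classes. Put $E_\T=\operatorname{im}e$, and on $C$ put $E_\N=e\R^{a+b}$ and $E_0=e\R^a$. The ranks are traces of continuous idempotents, hence locally constant. Suitable columns of $e$ therefore form adapted frames. Since $E_\N\cap\R^a=E_0$, we have $\bar E=\operatorname{im}\bar e\subseteq C\times\R^b$, and we let $P$ be the identity. Each component of $\CG(E)$ consists of the elements of the same component of $\A^n$ that are fixed by $e$. Thus $\CG(E)\simeq\E$. The columns of $e$ indexed by $I_\red$ show that $E$ is spanned.
\end{proof}

For the opposite direction we need finitely many generators and a splitting. All three components of $\CG(E)$ are closed in the Fr\'echet space $\Gamma^\infty(E_\T)$, because they are defined by pointwise linear conditions. This makes Baire's theorem available.

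\begin{lemma}[General position]\label{lem:generic}
Let $V$ be one of the bundles $E_0$, $\bar E$, $E_\T/E_\N$ over $C$, or $E_\T$ over $M\setminus C$, and let $Z$ be a subset of its base. Let $\mathcal S_1,\dots,\mathcal S_l\subseteq\Gamma^\infty(E_\T)$ be closed subspaces whose elements induce sections of $V$, and suppose that $\bigcap_j\mathcal S_j$ spans every fibre of $V$. If $l\ge\rank V+\dim Z$, then the tuples in $\prod_j\mathcal S_j$ which span $V$ at all points of $Z$ form a residual set.
\end{lemma}

\begin{proof}
We can cover $Z$ by countably many compact subsets $Q$ of the base with the following properties. The set $Q$ lies in a submanifold $S$ of dimension $d\le\dim Z$ and in the domain of a frame of $E_\T$, adapted if the base is $C$. Moreover, some $t_1,\dots,t_m\in\bigcap_j\mathcal S_j$ induce a frame of $V$ over $Q$. Spanning $V$ over $Q$ is an open condition on tuples, so it remains to show that it is dense.

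The coefficients of a tuple $(s_j)$ with respect to $(t_i)$ form an $m\times l$ matrix $\sigma$. It is the restriction to $Q$ of a smooth matrix function on a neighbourhood of $Q$ in $S$. Replacing $s_j$ by $s_j+\sum_i\lambda_{ij}t_i$ replaces $\sigma$ by $\sigma+\lambda$. The matrices of rank less than $m$ form finitely many submanifolds of codimension at least $l-m+1>d$. Hence the $\lambda$ for which $\sigma(z)+\lambda$ has rank less than $m$ for some $z\in Q$ lie in finitely many smooth images of manifolds of dimension less than $ml$. They form a null set, so arbitrarily small $\lambda$ give spanning tuples.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $\Phi\colon\M\times\R^n\to E$ be a fibrewise surjective morphism. Suppose that the induced maps $\R^a\to E_0$, $\bar\Phi\colon\R^b\to\bar E$ and $\R^c\to E_\T/E_\N$ are surjective at every point of $C$. Then there is a morphism $\Psi$ with $\Phi\Psi=\mathrm{id}$.
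\end{lemma}

\begin{proof}
For $p\in C$ let $\bar\Phi_p^+$ be the right inverse of $\bar\Phi_p$ with image $(\ker\bar\Phi_p)^\perp\subseteq\R^b$. From $\bar\Phi_q=P_{q,p}\bar\Phi_p$ we get $\bar\Phi_q^+P_{q,p}=\bar\Phi_p^+$. It therefore suffices to find a smooth right inverse $\Psi$ of $\Phi$ with
\begin{equation}\label{eq:convex}
\Psi_p(E_0)\subseteq\R^a,\qquad\Psi_p(E_\N)\subseteq\R^{a+b},\qquad\bar\Psi_p=\bar\Phi_p^+\qquad\text{for all }p\in C.
\end{equation}
These conditions are pointwise and convex, so by a partition of unity it is enough to satisfy them locally. Away from $C$ any local right inverse will do.

Near $p\in C$ write $\Phi$ as a $3\times3$ block matrix in an adapted frame. It is upper triangular on $C$, and its diagonal blocks $\Phi_{ii}$ are surjective near $p$. Let $\Psi_0$ be block diagonal with entries $\Phi_{ii}^{t}(\Phi_{ii}\Phi_{ii}^{t})^{-1}$. On $C$ the product $\Phi\Psi_0$ is block upper triangular with identity diagonal blocks, so it is invertible near $p$. Then $\Psi=\Psi_0(\Phi\Psi_0)^{-1}$ is a smooth right inverse. On $C$ it is block upper triangular with middle block $\bar\Phi^+$, which is \eqref{eq:convex}.
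\end{proof}

\begin{theorem}[Constraint Serre--Swan]\label{thm:SerreSwan}
Let $\M$ be any constraint space.
\begin{enumerate}
\item The functor $\CG$ is an equivalence from the category of spanned constraint vector bundles over $\M$ to $\Proj(\A)$.
\item If $E$ is spanned, then $\CG(E)$ has a dual basis of type $(a,b,c)$ whenever
\begin{equation}\label{eq:bounds}
\begin{aligned}
a&\ge\rank E_0+d_C,& b&\ge\rank\bar E+d_\red,\\
c&\ge\rank(E_\T/E_\N)+d_C,\qquad& a+b+c&\ge\rank E_\T+d_M.
\end{aligned}
\end{equation}
For every positive rank and every dimension, each of these four bounds is optimal.
\item Let $\mathsf V$ be a full category of constraint vector bundles containing the spanned ones. Then $\CG$ is an equivalence $\mathsf V\to\Proj(\A)$ if and only if every object of $\mathsf V$ is spanned.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be spanned and assume \eqref{eq:bounds}. Choose $Z\subseteq C$ meeting every class with $\dim Z=d_\red$. Four applications of Lemma~\ref{lem:generic} give a tuple
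\[
(e_i)\in\CG(E)_0^a\times\CG(E)_\N^b\times\CG(E)_\T^c
\]
whose first block spans $E_0$ over $C$, whose second block spans $\bar E$ over $Z$, whose third block spans $E_\T/E_\N$ over $C$, and which as a whole spans $E_\T$ over $M\setminus C$. The second block is invariant under $P$, so it spans $\bar E$ over all of $C$. Hence the tuple also spans $E_\T$ over $C$. It defines a morphism $\Phi\colon\M\times\R^n\to E$ to which Lemma~\ref{lem:split} applies. Taking sections gives \eqref{eq:retract}, that is, a dual basis of type $(a,b,c)$. Together with Lemmas~\ref{lem:faithful} and~\ref{lem:image} this proves \textit{i.)} and the first half of \textit{ii.)}.

For optimality take $M=C=\R P^d$ with equality as equivalence relation. Let $V$ be the sum of the tautological line bundle and a trivial bundle of rank $k-1$. If $l$ sections span $V$, then the kernel of $\R^l\to V$ has rank $l-k$ and total Stiefel--Whitney class $(1+w)^{-1}$, where $w$ generates $H^1(\R P^d;\Z/2)$. This class is non-zero in degree $d$, so $l\ge k+d$. In any dual basis the three blocks span $E_0$, $\bar E$ and $E_\T/E_\N$, respectively, and together they span $E_\T$. The bundles with $(E_\T,E_\N,E_0)$ equal to $(V,V,V)$, $(V,V,0)$ and $(V,0,0)$ thus show that no bound can be lowered.

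Finally, suppose that $\CG\colon\mathsf V\to\Proj(\A)$ is an equivalence and let $E\in\mathsf V$. By Lemma~\ref{lem:image} we have $\CG(E)\simeq\CG(E')$ with $E'$ spanned. Full faithfulness gives $E\simeq E'$, so $E$ is spanned. The converse is \textit{i.)}.
\end{proof}

\begin{corollary}[Reduction]
If $E$ is spanned, then $\CG(E)_\red$ is the module of smooth $P$-invariant sections of $\bar E$. It is a direct summand of the free $\A_\red$-module of rank $\rank\bar E+d_\red$.
\end{corollary}

\begin{proof}
The first claim holds because smooth sections of $\bar E$ lift. For the second, reduce \eqref{eq:retract} and use $(\A^n)_\red=\A_\red^b$.
\end{proof}

\begin{definition}[Serre--Swan property]
A distribution $D$ on a connected manifold $C$ has the \emph{Serre--Swan property} if every vector bundle on $C$ with a holonomy-free $D$-connection is spanned by its global flat sections.
\end{definition}

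\begin{corollary}\label{cor:property}
Let $C\subseteq M$ be a connected closed submanifold with a distribution $D$. Then $\CG\colon\CVect(M,C,D)\to\Proj(\A)$ is an equivalence if and only if $D$ has the Serre--Swan property. In that case every holonomy-free bundle on $C$ is spanned by finitely many flat sections.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:SerreSwan} and Lemma~\ref{lem:image}, the transport $P$ of a spanned bundle comes from restricting the trivial $D$-connection on $C\times\R^b$. So $\CVect(M,C,D)$ contains all spanned bundles. Every holonomy-free bundle $V\to C$ occurs as $\bar E$: embed $V$ into $C\times\R^l$ and take $E=(M\times\R^l,V,0,P)$. Now apply Theorem~\ref{thm:SerreSwan}.
\end{proof}

\section{Applications to Singular Reduction}\label{sec:applications}

It remains to decide when all bundles are spanned. Section~\ref{sec:proper} gives a sufficient condition, and Section~\ref{sec:converse} gives a necessary one. Section~\ref{sec:dense} shows that the latter needs its hypothesis.

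\subsection{Reduction by Proper Lie Groupoids}\label{sec:proper}

Let $\mathcal G\rightrightarrows N$ be a proper Lie groupoid over a submanifold $N\subseteq M$, with source $\src$ and target $\tgt$. Let $C\subseteq N$ be an invariant subset which is closed in $M$, and let $\sim$ be the orbit relation. We call a constraint vector bundle \emph{smooth} if the matrix of $g\mapsto P_{\tgt(g),\src(g)}$ in adapted frames is locally the restriction to $\mathcal G|_C$ of a smooth function on $\mathcal G$.

\begin{theorem}[Serre--Swan for proper reduction]\label{thm:proper}
In this situation a constraint vector bundle is smooth if and only if it is spanned. Hence $\CG$ is an equivalence from the category of all smooth constraint vector bundles to $\Proj(\A)$.
\end{theorem}

\begin{proof}
If $E$ is spanned, then $P_{q,p}=\bar\Phi_q\bar\Psi_p$ with $\Phi,\Psi$ as in Lemma~\ref{lem:split}, so $E$ is smooth.

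Let $E$ be smooth, $p\in C$ and $v\in\bar E_p$. Choose a smooth section $u$ of $\bar E$ with $u(p)=v$. A positive density on the Lie algebroid gives a smooth right-invariant family of positive densities $\mu^x$ on the source fibres. For $\chi\in C_c^\infty(N)$ and $x\in C$ put
\[
\sigma_\chi(x)=\int_{\src^{-1}(x)}\chi(\tgt(g))\,P_{x,\tgt(g)}\,u(\tgt(g))\,d\mu^x(g).
\]
By properness the integrand has compact support, and right invariance gives $P_{y,x}\sigma_\chi(x)=\sigma_\chi(y)$.

Let $U\subseteq N$ be open and contained in the domain of an adapted frame. The components of $g\mapsto P_{\src(g),\tgt(g)}u(\tgt(g))$ extend from the closed subset $\src^{-1}(U\cap C)$ to smooth functions on $\src^{-1}(U)$. After multiplication by $\chi\circ\tgt$ their supports are proper over $U$, so their fibre integrals are smooth. Thus $\sigma_\chi$ is smooth and lifts to $\CG(E)_\N$.

Now take $\chi\ge0$ with $\int\chi\circ\tgt\,d\mu^p=1$, and let its support shrink to $p$. The compact sets $\src^{-1}(p)\cap\tgt^{-1}(\supp\chi)$ shrink to the isotropy group of $p$, on which $P_{p,\tgt(g)}u(\tgt(g))=v$. Hence $\sigma_\chi(p)\to v$. The values of $\CG(E)_\N$ therefore form a dense linear subspace of $\bar E_p$, which must be all of $\bar E_p$.
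\end{proof}

\begin{example}\label{ex:proper}\
\begin{enumerate}
\item Suppose that the leaves of $D$ are the orbits of a proper Lie groupoid over $C$ with connected source fibres. The transport of a holonomy-free $D$-connection is smooth on the groupoid, as one sees from smooth families of paths in the source fibres. So $D$ has the Serre--Swan property. For simple $D$ the groupoid $C\times_{C/D}C$ gives back the theorem of \cite{DK}. Foliations with proper holonomy groupoid, whose leaf spaces are orbifolds, are covered as well.
\item Let a Lie group act properly on a symplectic manifold $M$ with equivariant momentum map $J$. The theorem applies to $C=J^{-1}(0)$, however singular this set is.
\item Let a discrete group act on a closed submanifold $C$, as in the question of \cite{DMW}. Theorem~\ref{thm:SerreSwan} describes $\Proj(\A)$ for every such action. If the action is proper, one obtains exactly the bundles for which $\bar E$ is equivariant and all stabilizers act trivially on the fibres.
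\end{enumerate}
\end{example}

\subsection{Necessity of Simple Distributions}\label{sec:converse}

The Cartan calculus of \cite{DK} rests on the constraint tangent bundle $(TM,TC,D,\nabla^{\mathrm{Bott}})$, where $\nabla^{\mathrm{Bott}}_X\bar Y=\overline{[X,Y]}$ on $TC/D$. This is a constraint vector bundle exactly when the Bott connection is holonomy-free. Until Theorem~\ref{thm:converse} we assume that $C$ is connected, that the Bott connection is holonomy-free, and that $D$ has the Serre--Swan property.

Let $q$ be the codimension of $D$. Cover $C$ by countably many foliation charts, with projections $\kappa_i\colon V_i\to\Sigma_i$ along the plaques onto open balls in $\R^q$. Let $\mathcal H$ be the holonomy pseudogroup on $\Sigma=\bigsqcup_i\Sigma_i$. We call an object on $\Sigma$ \emph{invariant} if $\mathcal H$ preserves it. Invariant vector fields correspond to flat sections of $TC/D$. By Corollary~\ref{cor:property}, finitely many invariant vector fields $X_1,\dots,X_l$ span $T\Sigma$. Then $\sum_jX_j\otimes X_j$ is the inverse of an invariant Riemannian metric, with distance $d$ and open balls $B_\varepsilon(x)$.

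An element $h\in\mathcal H$ is a local isometry preserving the $X_j$, so its germ at $x$ is determined by $h(x)$. We can thus identify the groupoid of germs with the orbit relation $\mathcal R\subseteq\Sigma\times\Sigma$, writing $(h(x),x)$ for the germ. With the topology of germs, $\mathcal R$ is a Hausdorff, second countable manifold. We give it the metric for which source $\src$ and target $\tgt$ are local isometries. A \emph{cocycle} is a function $\xi\in C^\infty(\mathcal R)$ with $\xi(z,x)=\xi(z,y)+\xi(y,x)$. For $f\in C^\infty(\Sigma)$ we have the cocycle $\delta f(y,x)=f(y)-f(x)$.

\begin{lemma}\label{lem:cocycles}\
\begin{enumerate}
\item Every cocycle is of the form $\delta f$.
\item For each compact $Q\subseteq\Sigma$ there is a compact $K\subseteq\mathcal R$ with the following property. If $\delta f$ vanishes near $K$, then on $Q$ the function $f$ is a uniform limit of invariant smooth functions.
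\end{enumerate}
\end{lemma}

\begin{proof}
Given $\xi$, glue the bundles $V_i\times\R$ by the functions $\exp\xi(\kappa_i(p),\kappa_j(p))$. These are locally constant along leaves, so the resulting line bundle carries a $D$-connection. It is holonomy-free because $\xi(x,x)=0$. Its flat sections are the functions $u\in C^\infty(\Sigma)$ with $u(y)=e^{\xi(y,x)}u(x)$. Finitely many of them, $u_j$, have no common zero, and $f=\frac12\log\sum_ju_j^2$ satisfies $\delta f=\xi$.

Thus $\delta$ is a continuous surjection from $C^\infty(\Sigma)$ onto the Fr\'echet space of cocycles, and it is open. So the image of $\{f\mid\sup_Q|f|<1\}$ contains all cocycles which are small in some $C^m$-seminorm over some compact set $K$. If $\delta f$ vanishes near $K$, then for every $\lambda>0$ we have $\lambda\,\delta f=\delta f_\lambda$ with $\sup_Q|f_\lambda|<1$. The functions $f-f_\lambda/\lambda$ are invariant and converge to $f$ on $Q$.
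\end{proof}

Write $x\approx y$ if every invariant smooth function takes the same value at $x$ and $y$. The next lemma is our substitute for completeness.

\begin{lemma}\label{lem:uniform}
For each compact $Q\subseteq\Sigma$ there are a compact $L\subseteq\mathcal R$ and $\varepsilon>0$ such that the following holds for all $x,y\in Q$ with $x\approx y$.
\begin{enumerate}
\item The point $y$ lies in the closure of the set $O_x$ of points reached from $x$ by products of arrows in $L$.
\item There is an isometry $h\colon B_\varepsilon(x)\to B_\varepsilon(y)$ with $h(x)=y$ which preserves all invariant vector fields and satisfies $h(z)\approx z$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge the set $K$ of Lemma~\ref{lem:cocycles} so that it contains the units over $Q$. Let $L$ be a compact neighbourhood of $K$ which is closed under inversion. Choose $\varepsilon$ so that $L$ contains the $\varepsilon$-neighbourhood of $K$, and so that $2\varepsilon$ is less than the injectivity radius of $\mathcal R$ on $L$ and of $\Sigma$ on $\src(L)$. For $g\in L$ the maps $\src$ and $\tgt$ send $B_\varepsilon(g)$ isometrically onto $\varepsilon$-balls. So $g$ is the germ of an isometry $h_g\colon B_\varepsilon(\src(g))\to B_\varepsilon(\tgt(g))$ in $\mathcal H$.

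Let $\eta<\varepsilon/10$ be small, and let $U$ be the open $\eta$-neighbourhood of $O_x\subseteq\src(L)$. Choose a smooth $\psi\ge0$ on $[0,\infty)$ with $\psi(0)>0$ and support in $[0,\eta^2)$. Put
\[
f(z)=\int_U\psi\big(d(z,w)^2\big)\,dw .
\]
For small $\eta$ this function is smooth. It is positive at $x$ and vanishes outside the $2\eta$-neighbourhood of $O_x$.

For $g\in K$ all germs of $h_g$ and $h_g^{-1}$ lie in $L$. Hence $h_g$ maps $O_x\cap B_\varepsilon(\src(g))$ onto $O_x\cap B_\varepsilon(\tgt(g))$. On $B_\eta(\src(g))$ the function $f$ is determined by $O_x$, the distance and the volume inside $B_{3\eta}(\src(g))$, and $h_g$ preserves these data. Thus $\delta f=0$ on $B_\eta(g)$. Lemma~\ref{lem:cocycles} now gives $f(y)=f(x)>0$, so $d(y,O_x)\le2\eta$. Letting $\eta\to0$ proves \textit{i.)}.

Choose $y_n\in O_x$ with $y_n\to y$. Composing the maps $h_g$ gives isometries $h_n\colon B_\varepsilon(x)\to B_\varepsilon(y_n)$ in $\mathcal H$ with $h_n(x)=y_n$. We have $h_n=\exp_{y_n}\circ\,T_xh_n\circ\exp_x^{-1}$ and $T_xh_n(X_j(x))=X_j(y_n)$. So the $h_n$ converge in the $C^\infty$-topology, and their limit is the required $h$.
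\end{proof}

\begin{proposition}[Leaf closures]\label{prop:closures}
The quotient $W=\Sigma/{\approx}$ is a manifold, and $\varpi\colon\Sigma\to W$ is a submersion in whose fibres all $\mathcal H$-orbits are dense. The fibres of the induced submersion $\varpi_C\colon C\to W$ are the closures of the leaves.
\end{proposition}

\begin{proof}
Density is part \textit{i.)} of Lemma~\ref{lem:uniform}, and part \textit{ii.)} shows that $\varpi$ is open. Invariant functions separate the points of $W$. So $W$ is Hausdorff, locally compact and second countable.

We claim that a smooth function $u$ on an open set $B\ni x$, constant on the $\approx$-classes in $B$, agrees near $x$ with an invariant function. It extends to a function on $\varpi^{-1}(\varpi(B))$ which is constant on classes. The extension is smooth because it is locally of the form $u\circ h$. Let $Y\subseteq\varpi(B)$ be a compact neighbourhood of $\varpi(x)$. A finite sum of squares gives an invariant function $v$ with $v(x)=0$ and $v>1$ over $\partial Y$. Take a smooth $\beta$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The function equal to $\beta(v)u$ over $Y$ and to zero elsewhere proves the claim.

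Let $r(x)$ be the dimension of the space of differentials at $x$ of invariant functions. This is lower semicontinuous in $x$. Let $\phi$ be the time-one map of $\sum_jt_jX_j$, with small constants $t_j$. The maps $h$ of Lemma~\ref{lem:uniform} commute with this flow, so $\phi$ preserves $\approx$ on a small ball around $x$. By the claim, $f\circ\phi$ agrees near $x$ with an invariant function whenever $f$ is invariant. Hence $r(\phi(x))\le r(x)$. The points $\phi(x)$ fill a neighbourhood of $x$, so $r$ is locally constant.

Choose invariant functions $f_1,\dots,f_r$ with independent differentials at $x$. On a suitable neighbourhood they define a submersion with connected fibres, and every invariant function factors smoothly through it. There, its fibres are exactly the $\approx$-classes. The maps $(f_1,\dots,f_r)$ are therefore compatible charts for $W$ in which $\varpi$ is a submersion. The maps $\varpi\circ\kappa_i$ glue to $\varpi_C$, and each leaf is dense in its fibre. As $C$ is connected, so is $W$, and $r$ is constant.
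\end{proof}

\begin{theorem}[Converse of the Serre--Swan theorem]\label{thm:converse}
Let $D$ be a distribution on a connected manifold $C$. Suppose that $\pi_1(C)$ is finitely generated, or that $D$ has a closed leaf. Then the following statements are equivalent:
\begin{enumerate}
\item $D$ is simple.
\item The Bott connection is holonomy-free and $D$ has the Serre--Swan property.
\end{enumerate}
\end{theorem}

\begin{proof}
If $D$ is simple, then $TC/D$ is the pull-back of $T(C/D)$, and \textit{ii.)} follows from Example~\ref{ex:proper}.

Assume \textit{ii.)}. Let $\mathcal V=\ker T\varpi\subseteq T\Sigma$, a bundle of rank $m=q-\dim W$. If $m=0$, the connected fibres of $\varpi_C$ are leaves and $D$ is simple. If some leaf is closed, the corresponding countable orbit is a whole fibre of $\varpi$, so $m=0$. It remains to derive a contradiction when $\pi_1(C)$ is finitely generated and $m>0$.

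By density of the orbits, every invariant open set is of the form $\varpi^{-1}(U)$, and every invariant smooth function on it is a pull-back from $U$. By the Serre--Swan property, $\mathcal V$ and $T\Sigma$ have invariant frames over $\varpi^{-1}(U)$ for all small $U$.

\emph{Step 1: A flat connection on $\mathcal V$.} For an invariant vector field $X$ and a section $Y$ of $\mathcal V$ put $\nabla_XY=[X,Y]$. This is again a section of $\mathcal V$, since it annihilates invariant functions. The coefficients of $X$ in an invariant frame are annihilated by $Y$, so $[X,Y](x)$ depends on $X$ only through $X(x)$. Thus $\nabla$ is an invariant connection, and it is flat by the Jacobi identity. Pulling back by the $\kappa_i$ gives a flat connection on $\mathcal V_C=\ker(T\varpi_C)/D$ which extends the Bott connection. Its monodromy group is finitely generated and linear, hence residually finite by Malcev's theorem.

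\emph{Step 2: The monodromy is trivial on each fibre $F$ of $\varpi_C$.} Let $C'\to C$ be the covering associated with a finite quotient of the monodromy group. Loops in leaves lift to loops. So the flat bundle whose fibre at $p$ is the space of functions on $C'_p$ is holonomy-free along $D$. Its $D$-flat sections are the smooth functions on $C'$ that are constant on lifted leaves. By the Serre--Swan property one of them, $u$, separates the points over a given $p\in F$.

The elementary symmetric functions of the values of $u$ on the sheets are constant on leaves, hence on $F$. So $u$ takes finitely many values over $F$, and it is constant on each component of $C'|_F$. Each component therefore has just one point over $p$, and the covering is trivial over $F$. By residual finiteness, $\mathcal V_C|_F$ has a parallel frame.

The coefficients of a Bott-flat section in this frame are constant on leaves, hence on $F$. Consequently $\nabla_{Y'}Y=0$ for every invariant section $Y$ of $\mathcal V$ and every $Y'\in\mathcal V$.

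\emph{Step 3: A closed invariant one-form.} Let $U\subseteq W$ be a small coordinate ball and $Y_1,\dots,Y_m$ an invariant frame of $\mathcal V$ over $U$. The connection matrix of $\nabla$ in this frame is invariant, and it vanishes on $\mathcal V$ by Step~2. It is thus the pull-back of a flat connection matrix on $U$. After a change of frame we may assume $\nabla Y_j=0$, so that the $Y_j$ commute with all invariant vector fields.

Shrinking $U$, complete the $Y_j$ to an invariant frame of $T\Sigma$, and let $\theta$ be the element of the dual frame with $\theta(Y_1)=1$. Then $d\theta$ is invariant, and its contraction with each $Y_j$ vanishes. Hence $d\theta=\varpi^*\omega$ for a closed form $\omega$ on $U$. Subtracting from $\theta$ the pull-back of a primitive of $\omega$, we obtain a closed invariant one-form $\theta$ over $U$ with $\theta(Y_1)=1$.

\emph{Step 4: A cocycle which is not a coboundary.} Choose $\chi\in C_c^\infty(U)$ equal to $1$ at some point $w$. The map $\varpi_C$ and the form induced by $\theta$ on $C$ do not depend on the foliation atlas. We may therefore refine the atlas so that each ball $\Sigma_i$ meeting $\varpi^{-1}(\supp\chi)$ lies over $U$. On the union $\Sigma'$ of these balls we have $\theta=d\tau$. The function $\delta\tau$ is locally constant on $\mathcal R|_{\Sigma'}$, since $\theta$ is invariant. For every additive map $\alpha\colon\R\to\R$, continuous or not, we thus get a smooth cocycle
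\[
\xi(y,x)=\chi(\varpi(x))\,\alpha\big(\tau(y)-\tau(x)\big),
\]
extended by zero outside $\Sigma'$.

Fix $x\in\varpi^{-1}(w)$ and apply Lemma~\ref{lem:uniform} to a compact neighbourhood of $x$. On the compact set of arrows in $L$ over $w$, the function $\delta\tau$ takes finitely many values. They generate a subgroup of $\R$ isomorphic to some $\Z^k$. Since $d\tau(Y_1)=1$ and $O_x$ is dense in the fibre near $x$, there are $y_n\in O_x$ with $y_n\to x$ and $\tau(y_n)\ne\tau(x)$. The differences $\tau(y_n)-\tau(x)$ are non-zero elements of this subgroup. After passing to a subsequence, one coordinate $\alpha\colon\Z^k\to\Z$ is non-zero on all of them. Extend $\alpha$ to an additive map $\R\to\R$, which is possible as $\R$ is divisible. Then $|\xi(y_n,x)|\ge1$. But $\xi=\delta f$ by Lemma~\ref{lem:cocycles}, so $\xi(y_n,x)=f(y_n)-f(x)\to0$. This is the desired contradiction.
\end{proof}

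The theorem applies in particular to every compact $C$. The condition on the Bott connection is needed. The orbits of the circle action on the M\"obius band have the Serre--Swan property by Example~\ref{ex:proper}, but they do not form a simple foliation.

\subsection{A Foliation with Dense Leaves}\label{sec:dense}

We now show that Theorem~\ref{thm:converse} fails when $\pi_1(C)$ is infinitely generated and no leaf is closed. Let $G=SU(3)$, and consider its subgroups
\[
\Lambda\subseteq\Lambda'\subseteq\Delta
\]
of matrices with entries in $\Z[i,\frac15]$, $\Z[i,\frac1{65}]$ and $\Q(i)$, respectively. They act on $G$ by left translation. Embeddings of $\Q(i)$ into $\Q_5$ and $\Q_{13}$ map $\Delta$ to $H_1=SL_3(\Q_5)$ and $H_2=SL_3(\Q_{13})$. The image of $\Lambda$ in $H_2$ lies in the compact open subgroup $K_2=SL_3(\Z_{13})$. We use the facts (A1)--(A4) of Appendix~\ref{sec:appendix}, and write $|\gamma|$ for a word length on $\Lambda$. An \emph{equivariant bundle} is a smooth vector bundle $E\to G$ with a lift of the action of $\Delta$ to smooth bundle automorphisms.

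\begin{lemma}[Subexponential growth]\label{lem:growth}
Let $E$ be an equivariant bundle with a continuous norm. For each $\varepsilon>0$ there is a constant $c_\varepsilon$ such that
\[
\|\gamma\colon E_x\to E_{\gamma x}\|\le c_\varepsilon e^{\varepsilon|\gamma|}\qquad\text{for all }\gamma\in\Lambda,\ x\in G.
\]
\end{lemma}

\begin{proof}
By (A1) the space $Y=\Lambda'\backslash(G\times H_1\times H_2)$ is compact. The group $G\times H_1\times H_2$ acts on it by $g\cdot y=yg^{-1}$ and preserves a probability measure $\mu$ of full support. The subgroup $H_2$ acts ergodically, because $\Lambda'$ is dense in $G\times H_1$. The action of $H_1\times H_2$ lifts continuously to the vector bundle
\[
\mathbf E=\Lambda'\backslash(E\times H_1\times H_2)\longrightarrow Y,
\]
on which we fix a continuous Euclidean metric. For $g\in H_1\times H_2$ put
\[
\phi_g(y)=\log\|g\colon\mathbf E_y\to\mathbf E_{gy}\|,\qquad\ell(g)=\max_Y\phi_g .
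\]
The function $\ell$ is subadditive and bounded on compact sets. Fix $a\in H_1$.

\emph{Step 1: The Lyapunov exponents of $a$ for $\mu$ vanish.} Oseledets' theorem gives a measurable splitting $\mathbf E_y=\bigoplus_\lambda\mathbf E_y^\lambda$. The non-zero vectors of $\mathbf E^\lambda_y$ are those with $\frac1n\log|a^nv|\to\lambda$ as $n\to\pm\infty$. Each element of $H_2$ commutes with $a$ and changes norms by a bounded factor, so it preserves the splitting. By ergodicity the exponents and their multiplicities are almost everywhere constant. The projections onto the $\mathbf E^\lambda$ belong to the space $\mathcal I$ of $H_2$-invariant measurable sections of $\operatorname{End}\mathbf E$, taken modulo null sets.

The space $\mathcal I$ is finite-dimensional. Indeed, consider a family in $\mathcal I$ which is almost everywhere linearly independent and of maximal size. By ergodicity, any other element of $\mathcal I$ is almost everywhere in its pointwise span. The coefficients are invariant functions, hence constants.

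The group $H_1$ acts linearly on $\mathcal I$. The action is continuous for convergence in measure, as one sees by approximating with continuous sections, and on $\mathcal I$ this is the usual topology. Since $GL(\mathcal I)$ has no small subgroups, the kernel of the action is an open normal subgroup of $SL_3(\Q_5)$. It is therefore the whole group. So $H_1$ preserves each $\mathbf E^\lambda$, and
\[
g\longmapsto\int_Y\log\big|\det\big(g\colon\mathbf E^\lambda_y\to\mathbf E^\lambda_{gy}\big)\big|\,d\mu(y)
\]
is a homomorphism $H_1\to\R$. It vanishes because $H_1$ is perfect. Its value at $a$ is $\lambda\rank\mathbf E^\lambda$, so $\lambda=0$. By bounded convergence,
\begin{equation}\label{eq:mean}
\frac1n\int_Y\phi_{a^n}\,d\mu\longrightarrow0.
\end{equation}

\emph{Step 2: Uniform averaging.} We claim that for each continuous $\phi\colon Y\to\R$ there is a compactly supported probability measure $\sigma$ on $H_2$ with
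\begin{equation}\label{eq:average}
\int_{H_2}\phi(hy)\,d\sigma(h)\le\int_Y\phi\,d\mu+1\qquad\text{for all }y\in Y.
\end{equation}
The element of least norm in the $L^2$-closed convex hull of $\{\phi\circ h\mid h\in H_2\}$ is invariant, so it is the constant $\int\phi\,d\mu$. Take finite convex combinations converging to it in $L^2$, and average them over $K_2$. The resulting functions $\psi$ still converge in $L^2$. They are $K_2$-invariant and satisfy $\|\psi\circ g-\psi\|_\infty\le\|\phi\circ g-\phi\|_\infty$ for $g\in G\times H_1$. As $K_2$ is open, they are equicontinuous on $Y$. Hence they converge uniformly, which proves the claim.

\emph{Step 3: Uniform growth.} Choose $\sigma$ for $\phi=\phi_{a^m}$. For $h\in H_2$ we have $a^{km}=h^{-1}a^{km}h$, and therefore
\[
\phi_{a^{km}}(y)\le\ell(h)+\ell(h^{-1})+\sum_{j=0}^{k-1}\phi_{a^m}(ha^{jm}y).
\]
Integrating against $\sigma$ and using \eqref{eq:average} gives $\ell(a^{km})\le\mathrm{const}+k(\int\phi_{a^m}\,d\mu+1)$, with a constant independent of $k$. Let $k\to\infty$ and then $m\to\infty$. By subadditivity and \eqref{eq:mean} we obtain $\lim_n\ell(a^n)/n\le0$.

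Apply this to $a_1=\operatorname{diag}(5,5^{-1},1)$, $a_2=\operatorname{diag}(1,5,5^{-1})$ and their inverses. By the Cartan decomposition, each $g\in H_1$ is $k_1a_1^{n_1}a_2^{n_2}k_2$ with $k_1,k_2\in SL_3(\Z_5)$ and $|n_j|\le2\log_5\|g\|_5$. For the image of $\gamma\in\Lambda$ this bound is $O(|\gamma|)$, and the image of $\gamma$ in $H_2$ stays in $K_2$. So the diagonal image of $\gamma$ in $H_1\times H_2$ satisfies $\ell(\gamma,\gamma)\le\varepsilon|\gamma|+\mathrm{const}$. Finally, $(\gamma,\gamma)\cdot[v,1,1]=[\gamma v,1,1]$ for $v\in E$, and all continuous norms on $E$ are equivalent.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $F\to F'$ be a surjective morphism of equivariant bundles. Then every $\Lambda$-invariant smooth section of $F'$ lifts to a $\Lambda$-invariant smooth section of $F$.
\end{lemma}

\begin{proof}
The jet bundles $J^kF$ are equivariant bundles, and $\Lambda$ preserves the Haar measure of $G$. By Lemma~\ref{lem:growth}, $\Lambda$ acts with subexponential growth on the Sobolev space of sections of $F$ with norm $\|j^ks\|_{L^2}$, for every $k$. Choose any smooth lift $s$, and let $m_n$ be the measures of (A2). The averages $\sum_\gamma m_n(\gamma)\,\gamma s$ are again lifts, and they converge in every Sobolev space to an invariant section. The limit is smooth by the Sobolev embedding theorem.
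\end{proof}

\begin{theorem}[Equivariant bundles on $SU(3)$]\label{thm:SU3}
Every equivariant bundle $E\to G$ has a global frame of $\Delta$-invariant smooth sections.
\end{theorem}

\begin{proof}
Let $\operatorname{At}(E)\to TG$ be the Atiyah algebroid, whose sections are the first order differential operators on $E$ with scalar symbol. Its $\Lambda$-invariant sections form a Lie algebra $\mathfrak a$. As $\Lambda$ is dense in $G$, an invariant section is determined by its value at one point, so $\mathfrak a$ is finite-dimensional. The $\Lambda$-invariant vector fields on $G$ are the left-invariant ones, and they form $\mathfrak{su}(3)$. By Lemma~\ref{lem:lift} the symbol map $\mathfrak a\to\mathfrak{su}(3)$ is onto. By Levi's theorem it has a right inverse $X\mapsto\nabla_X$ which is a Lie algebra morphism. This defines a flat $\Lambda$-invariant connection on $E$.

Since $G$ is simply connected, the parallel sections trivialize $E$. Thus $E=G\times\R^k$ and $\gamma(x,v)=(\gamma x,\rho(\gamma)v)$ for a representation $\rho$ of $\Lambda$. By (A3), $\rho$ agrees on a subgroup $\Lambda_0$ of finite index with a smooth representation $\varphi$ of $G$. The sections $s_v(x)=(x,\varphi(x)v)$ are $\Lambda_0$-invariant and span $E$.

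Let $S$ be the space of smooth sections that are fixed by some subgroup of finite index in $\Lambda$. Such subgroups are dense in the connected group $G$, so evaluation at one point is injective on $S$. Hence $S=\{s_v\mid v\in\R^k\}$. The group $\Delta$ commensurates $\Lambda$, so it acts on $S$. The kernel of this action contains the infinite group $\Lambda_0$, and by (A4) it is all of $\Delta$.
\end{proof}

\begin{theorem}[Failure of the converse]\label{thm:dense}
There is a connected manifold $C$ of dimension $10$ with a distribution $D$ of rank $2$ such that all leaves are dense, the Bott connection is holonomy-free, and $D$ has the Serre--Swan property.
\end{theorem}

\begin{proof}
The fundamental group of $B=\mathbb C\setminus\Z$ is free of countably infinite rank, so it surjects onto $\Delta$. Let $\hat B\to B$ be the corresponding connected regular covering. Put
\[
C=\Delta\backslash(\hat B\times G),
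\]
foliated by the images of the sets $\hat B\times\{x\}$. The leaves are dense because $\Delta$ is dense in $G$. The left-invariant vector fields on $G$ descend to a Bott-flat frame of $TC/D$, so the Bott connection is holonomy-free.

Let $V\to C$ carry a holonomy-free $D$-connection. Its pull-back to $\hat B\times G$ is holonomy-free along each $\hat B\times\{x\}$. Parallel transport identifies it with the pull-back of a smooth bundle $E\to G$, where $E_x$ is the space of parallel sections over $\hat B\times\{x\}$. The action of $\Delta$ makes $E$ an equivariant bundle. The invariant frame given by Theorem~\ref{thm:SU3} descends to a flat frame of $V$.
\end{proof}

\appendix
\section{Results on Arithmetic Groups}\label{sec:appendix}

Let $\mathbf G$ be the special unitary group over $\Q$ of the standard Hermitian form on $\Q(i)^3$. It is simply connected, absolutely almost simple of rank $2$, anisotropic over $\Q$ and split over $\Q(i)$. Since $5$ and $13$ split in $\Q(i)$, we have in the notation of Section~\ref{sec:dense}
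\[
\mathbf G(\R)=G,\qquad\mathbf G(\Q)=\Delta,\qquad\mathbf G(\Q_5)\simeq H_1,\qquad\mathbf G(\Q_{13})\simeq H_2.
\]
The groups $\Lambda$ and $\Lambda'$ are $S$-arithmetic for $S=\{\infty,5\}$ and $S=\{\infty,5,13\}$, respectively. We use the following published results.

\begin{enumerate}[label=(A\arabic*)]
\item \emph{Reduction theory and strong approximation} \cite[Chapter~5 and Theorem~7.12]{PR}. The group $\Lambda'$ is a cocompact lattice in $G\times H_1\times H_2$ and is dense in $G\times H_1$. The group $\Lambda$ is a finitely generated cocompact lattice in $H_1$, is dense in $G$, and is commensurated by $\Delta$.
\item \emph{Strong property (T)} \cite{Laf}, in the form of \cite[Theorem~1.3]{dlS}. There are $\varepsilon_0>0$ and finitely supported probability measures $m_n$ on $\Lambda$ with the following property. If a representation $\rho$ of $\Lambda$ on a Hilbert space satisfies $\|\rho(\gamma)\|\le\mathrm{const}\cdot e^{\varepsilon_0|\gamma|}$, then $\rho(m_n)$ converges in norm to a projection onto the invariant vectors.
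\item \emph{Superrigidity} \cite[Chapter~VIII, Theorem~B]{Mar}. Since $\mathbf G$ is simply connected and has rank $2$ over $\Q_5$, every homomorphism $\Lambda\to GL_k(\R)$ agrees on a subgroup of finite index with an algebraic representation $\mathbf G\to GL_k$ defined over $\R$.
\item \emph{Projective simplicity} \cite{Che}. For a simply connected, anisotropic, absolutely almost simple group of rank at least $2$ over a number field that splits over a quadratic extension, the group of rational points is simple modulo its centre. As $\Delta$ has trivial centre, it is simple.
\end{enumerate}

\end{document}
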